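\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\Rmf}{R_{\rm mf}}
\begin{document}
\title{Exact synchronization curves and the limits of non-extensive scaling in the Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Simulations of Kuramoto lattices with coupling $K/r^\alpha$ suggested that, for $\alpha$ below the dimension $d$, a rescaling of $K$ maps the frequency synchronization curve onto that of uniform coupling. We determine when this is true for Gaussian natural frequencies, in any dimension. On periodic lattices with an arbitrarily weak initial phase coherence, we prove convergence to the mean-field curve at every coupling strength. The error bound is uniform in the range and the size, and holds for observation times up to a power of the non-extensivity factor $N^*$. The collapse occurs if and only if $N^*$ diverges, which includes the marginal case $\alpha=d$. Open boundaries give a different curve, which no rescaling can collapse. For $\alpha<d$ and strong coupling, both curves hold for infinite observation time up to an exponentially small relative error.
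\end{abstract}
\maketitle

A population of weakly interacting limit cycles can be described by phases alone, and the Kuramoto model is the standard setting in which to ask how much of the population adopts a common frequency \cite{kura,strogatz}. On a cubic lattice of $N=L^d$ sites with power-law coupling it reads
\begin{equation}
\dot\theta_i=\omega_i+\sum_{j\ne i}\frac{K}{r_{ij}^{\alpha}}\sin(\theta_j-\theta_i).\label{model}
\end{equation}
The natural frequencies are independent, with density $g(\omega)=e^{-\omega^2/2}/\sqrt{2\pi}$. The distance $r_{ij}$ is Euclidean, and is taken to the nearest image on a periodic lattice. After a transient $T/2$, frequencies are measured during a time $T$,
\begin{equation}
\tilde\omega_i=\left[\theta_i(3T/2)-\theta_i(T/2)\right]/T .
\end{equation}
The order parameter $R_T$ is the largest fraction of oscillators whose $\tilde\omega_i$ differ pairwise by less than $2\pi/T$. Likewise, $R_\infty$ is the largest fraction for which $[\theta_i(t)-\theta_j(t)]/t\to0$ for every pair.

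For uniform coupling $k/N$, Kuramoto's theory assumes that every oscillator feels a constant field $b$. The coherence produced by this field is
\begin{equation}
\Psi(b)=b\,q(b),\qquad q(b)=\int_{-1}^{1}g(by)\sqrt{1-y^2}\,dy .
\end{equation}
Here $\Psi$ increases from 0 to 1, $q'(b)<0$ for $b>0$, and $1/q(0)=K_c=2/\pi g(0)$. Oscillators with $|\omega|<b$ lock, so the predicted curve is
\begin{equation}
\Rmf(k)=\erf(b_k/\sqrt2),\label{mf}
\end{equation}
where $b_k$ is the largest root of $b=k\Psi(b)$.

Power-law lattices have mostly been studied by simulation \cite{rogers,bm,marodi}. Bahiana and Massunaga \cite{bm} reported that, for $d=2$ and several $\alpha<d$, the synchronization curves fall onto the one for uniform coupling when plotted against $K^*=KN^*$, where
\begin{equation}
N^*=\frac{N^{1-\alpha/d}-1}{1-\alpha/d}\qquad(N^*=\ln N\ \text{for}\ \alpha=d).
\end{equation}
Uchida \cite{uchida}, approximating the local fields by constants, argued that mean-field theory describes the phase order for $\alpha\le d$ and not beyond. Gupta, Potters and Ruffo \cite{gupta} observed that the mean-field mode dominates at long times and left a proof open. Rigorous work covers the continuum limit on bounded time intervals for $\alpha<d$ \cite{lucon}, and the bifurcation of continuum network models near threshold \cite{chiba}. For uniform coupling it also covers the stability of incoherence \cite{dietert}, the local attraction to linearly stable partially locked states of the continuum \cite{dfg}, and sufficient conditions for partial locking at finite $N$ \cite{desmet,bronski}. None of these results gives the synchronization curve of (\ref{model}).

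We derive that curve and find the range of validity of the scaling. Let $S=\sum_{j\ne i}r_{ij}^{-\alpha}$, always evaluated on the periodic lattice, and set
\begin{equation}
k=KS,\qquad J_{ij}=r_{ij}^{-\alpha}/S,\qquad J_{ii}=0 .
\end{equation}
The symmetric matrix $J$ has row sums equal to 1 for periodic boundaries and at most 1 for open ones. The exponent lies in an arbitrary bounded interval $[0,\alpha_{\max}]$. Since the $n$th nearest site is at a distance of order $n^{1/d}$, the ratio $S/N^*$ stays between two positive constants. The initial phases, in $[-\pi,\pi]$, are independent of each other and of the frequencies. They follow the wrapped Cauchy (Poisson kernel) law with $\langle e^{\ii\theta}\rangle=\sigma_0$, for any fixed $0<\sigma_0\le1$. The value $\sigma_0=1$ is the in-phase start, and brackets denote averages over frequencies and initial phases. We prove four statements.

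(A) \emph{There is $\gamma>0$, depending only on $d$, such that on periodic lattices, for every $k>0$,}
\begin{equation}
\left\langle\,|R_T-\Rmf(k)|\,\right\rangle\le C\,T^{-1/2},\qquad 1\le T\le S^\gamma .\label{A}
\end{equation}
\emph{The constant depends on $d,\alpha_{\max},k,\sigma_0$, but not on $\alpha$, $N$ or $T$.}

(B) \emph{On periodic lattices with $S\le S_0$ there are $c,k_0>0$ such that, for each $k\ge k_0$, with probability tending to one as $N\to\infty$,}
\begin{equation}
1-R_T\ge e^{ck^2}\left[1-\Rmf(k)\right]\label{B}
\end{equation}
\emph{for all initial phases and all $2\pi\le T\le\infty$.}

Thus, along a sequence of periodic lattices with $N\to\infty$, the curve (\ref{mf}) is reached for some choice of observation times $T\to\infty$ if and only if $N^*\to\infty$. The exponent may vary with $N$. For a fixed exponent the condition is $\alpha\le d$.

For open boundaries, let $W$ be the integral operator on $[0,1]^d$ with kernel $|x-y|^{-\alpha}/I_\alpha$, where $I_\alpha=\int_{[-1/2,1/2]^d}|x|^{-\alpha}dx$, and let $\Lambda$ be its largest eigenvalue.

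(C) \emph{Fix $0<\alpha<d$ and $k\ne K_c/\Lambda$. On open lattices, as $T\to\infty$ with $T\le S^\gamma$, $R_T$ converges in probability to}
\begin{equation}
R_\alpha(k)=\int_{[0,1]^d}\erf\!\big(b(x)/\sqrt2\big)\,dx,\qquad b=k\,W\Psi(b),\label{C}
\end{equation}
\emph{where $b=0$ for $k<K_c/\Lambda$ and $b$ is the unique positive solution for $k>K_c/\Lambda$. There is no constant $a$ such that $R_\alpha(k)=\Rmf(ak)$ for all $k$.}

(D) \emph{Fix $\alpha<d$ and $\sigma_0=1$, and let $R(k)$ be $\Rmf(k)$ or $R_\alpha(k)$ according to the boundary. There are $c,k_0>0$ such that, for each $k\ge k_0$, with probability tending to one as $N\to\infty$,}
\begin{equation}
|R_\infty-R(k)|\le e^{-ck^2}\left[1-R(k)\right].\label{D}
\end{equation}

The self-consistency equation in (\ref{C}) and its threshold are those of the network theory of Restrepo, Ott and Hunt \cite{roh}. What has to be shown is that the finite system selects this solution and stays near it. At $\alpha=d$ the spectral gap of $J$ closes, so the proof of (A) cannot use one. Below, $C$ and $c$ are positive constants that may change from line to line. They depend on the parameters listed in (A), and also on $\alpha$ in (C) and (D). We may assume that $T$, and hence $S$, is large in (A).

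We begin with a test oscillator in a prescribed bounded complex field $h(t)$,
\begin{equation}
\dot\Theta=\omega+\im\big(he^{-\ii\Theta}\big).\label{test}
\end{equation}
The real phase $\Theta(t)$ increases with $\omega$ and with $\Theta(0)$. If the field is changed by at most $\Delta$, the new solution lies between the old ones with frequencies $\omega\pm\Delta$. Following Ott and Antonsen \cite{oa}, put $\omega=\ii\eta$ and note that $e^{\ii\Theta}$ solves
\begin{equation}
\dot m=-\eta m+\tfrac12\big(h-\bar hm^2\big).\label{ric}
\end{equation}
The flow is analytic in $m(0)$ in the unit disk, so the average of $e^{\ii\Theta}$ over the initial phase is the solution with $m(0)=\sigma_0$. We have
\[
\frac{d}{dt}|m|^2=-2|m|^2\re\eta+(1-|m|^2)\re(\bar hm).
\]
Hence $m$ is analytic in $\im\omega=\re\eta>0$, where $|m|<1$ for $t>0$. The response of the population is
\begin{equation}
Z[h](t)=\int g(\omega)\,m(t;\omega)\,d\omega .
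\end{equation}
It is real when $h$ is real.

All fields used below obey $|h|\le h_{\max}$ for a constant $h_{\max}$. We may shift the integral to the line $\re\eta=h_{\max}+1$, on which $g$ is integrable. The solutions $m,m'$ for the fields $h,h+p$ satisfy
\begin{equation}
\frac{d}{dt}(m'-m)=-\big[\eta+\tfrac12\bar h(m+m')\big](m'-m)+\tfrac12\big(p-\bar pm'^2\big),\label{diff}
\end{equation}
and on the shifted line the bracket has real part at least 1. Therefore
\begin{align}
|Z[h+p]-Z[h]|(t)&\le C\int_0^te^{-(t-s)}|p(s)|\,ds,\label{lip}\\
|Z[h+p]-Z[h]-Z'[h]p|(t)&\le C\sup_{s\le t}|p(s)|^2,\label{quad}
\end{align}
where
\begin{equation}
Z'[h]p\,(t)=\frac12\int d\omega\,g(\omega)\int_0^tds\;e^{-\int_s^t(\eta+\bar hm)}\big[p(s)-\bar p(s)m(s)^2\big].\label{der}
\end{equation}
A constant field $b\ge0$ has the stationary solution $m_b=b/(\eta+B_b)$, with $B_b=\sqrt{\eta^2+b^2}=\eta+bm_b$ and $|m_b|\le1$. For real $\omega$ its imaginary part is odd, and its real part is $\sqrt{1-\omega^2/b^2}$ for $|\omega|<b$ and zero otherwise. Thus $\int gm_b=\Psi(b)$, and (\ref{diff}) gives $|Z[b](t)-\Psi(b)|\le Ce^{-t}$.

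The property that lets us treat every coupling strength is that, \emph{on real fields, $Z[h](t)$ is nondecreasing in $h$ and in $\sigma_0$}. The proof uses standard facts on complete Bernstein functions \cite{ssv}. These are the positive functions of $E>0$ that extend analytically to the plane cut along $E\le0$, with nonnegative imaginary part for $\im E>0$. The class contains $\sqrt{E+b^2}$, and is closed under sums, integrals over a parameter, and $F\mapsto E/F$. If $F$ belongs to it, then $1/F$ and $e^{-F}$ are completely monotone, that is, Laplace transforms of positive measures. Products of completely monotone functions are completely monotone.

Let $f$ be bounded and analytic for $\im\omega>0$ and continuous up to the real axis. By residues,
\begin{equation}
\int_0^\infty d\tau\,e^{-E\tau}\int f(\omega)e^{-\tau\omega^2}d\omega=\pi\,\frac{f(\ii\eta)}{\eta},\qquad \eta=\sqrt E .\label{lap}
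\end{equation}
If the right side is completely monotone in $E$, uniqueness of Laplace transforms makes the inner integral nonnegative for every $\tau>0$. At $\tau=1/2$ this gives $\int gf\ge0$.

For real $h$, the function $M=\eta(1-m)/(1+m)$ obeys
\[
\dot M=\tfrac12(E-M^2)-hM,\qquad \frac{d}{dt}\im M=\tfrac12\im E-(h+\re M)\im M ,
\]
and $M(0)$ is a nonnegative multiple of $\sqrt E$. So $\im M>0$ for $\im E>0$ and $t>0$, as in the classical theory of Weyl functions. It follows that $M$ is a complete Bernstein function, and so is
\[
B=\frac12\Big(M+\frac EM\Big)=\eta\,\frac{1+m^2}{1-m^2}.
\]
Equation (\ref{ric}) gives $d\ln(1-m^2)/dt=B-\eta-hm$. Hence, for $0<s<t$,
\begin{equation}
\frac{1-m(s)^2}{2\eta}\,e^{-\int_s^t(\eta+hm)}=\frac{e^{-\int_s^tB}}{\eta+B(t)} ,\label{key}
\end{equation}
which is completely monotone. By (\ref{lap}), the kernel of (\ref{der}) on real $p$ is nonnegative. Integration along the segment between two ordered fields proves monotonicity in $h$. For $0\le\sigma_0<1$, the quantity $\eta^{-1}\partial m(t)/\partial\sigma_0$ is a positive multiple of (\ref{key}) at $s=0$, which proves monotonicity in $\sigma_0$. In particular we may compare with the start $m(0)=0$. Since $|m_b|\le b$ on the shifted line, this gives
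\begin{equation}
Z[b](t)\ge b\,\big[q(b)-Ce^{-t}\big].\label{low}
\end{equation}

The same criterion controls complex perturbations of a stationary state. With $h=b$ and $m=m_b$, expression (\ref{der}) is the convolution $G_-*\re p+\ii\,G_+*\im p$, where
\[
G_\pm(s)=\frac12\int g(\omega)\,(1\pm m_b^2)\,e^{-B_bs}\,d\omega .
\]
The functions $(1-m_b^2)/2\eta=1/(\eta+B_b)$, $m_b^2/\eta$ and $e^{-B_bs}$ are completely monotone. Moreover $(1+m_b^2)/2B_b=m_b/b$. Therefore
\begin{equation}
0\le G_-(s)\le G_+(s)\le Ce^{-s},\qquad\int_0^\infty G_+(s)\,ds=q(b),\label{G}
\end{equation}
the case $b=0$ following by continuity.

We now return to the lattice. Oscillator $i$ obeys (\ref{test}) in the field $H_i=k\sum_jJ_{ij}e^{\ii\theta_j}$. We shall compare $H_i$ with the solution of the deterministic system
\begin{equation}
h_i(t)=k\sum_jJ_{ij}Z[h_j](t).\label{avg}
\end{equation}
By (\ref{lip}), iteration from $h=0$ converges to the unique solution. By monotonicity, $0\le h_i\le k$ and $Z[h_j]\ge Z[0]=\sigma_0e^{-t^2/2}$. We assume one of two conditions:
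\begin{align}
&b=kJ\Psi(b),\quad c\le b_i\le k,\quad v=b; \label{super}\\
&b=0,\quad kq(0)Jv\le(1-c)v,\quad c\le v_i\le1 .\label{sub}
\end{align}
On a periodic lattice the first holds for $k>K_c$ with $b_i=b_k$, and the second for $k<K_c$ with $v_i=1$. The critical point and open lattices are treated later. In both cases
\begin{equation}
k\sum_jJ_{ij}\,q(b_j)v_j\le v_i .\label{neutral}
\end{equation}

Under (\ref{super}) the fields stay away from zero. Choose a constant $t_0$ such that $q(b_j/2)-Ce^{-t_0}>q(b_j)$ for all $j$, with $C$ from (\ref{low}), and put $a=\frac12\sigma_0e^{-t_0^2/2}$. Since $b_i\le k\sum_jJ_{ij}$, we have $h_i\ge2ab_i$ up to time $t_0$. At a first later time at which some $h_i=ab_i$, monotonicity and (\ref{low}) would give $Z[h_j]>a\Psi(b_j)$ for all $j$, and so $h_i>ab_i$. Hence $h_i>ab_i$ for all times.

The fields also converge. Suppose that $h\le b+yv$ from time $t_1$ on. This holds at $t_1=0$ for some constant $y=y_0$. Raising $h_j$ to this bound after $t_1$, and using (\ref{lip}) for the earlier history, we find
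\[
Z[h_j](t)\le\Psi(b_j+yv_j)+Ce^{-(t-t_1)} .
\]
For $0\le y\le y_0$ we have $kJ\Psi(b+yv)\le b+(1-c)yv$. Under (\ref{sub}) this follows from $q\le q(0)$. Under (\ref{super}) it follows from $q((1+y)b_j)\le(1-cy)q(b_j)$. After a delay $\tau$ we can therefore replace $y$ by $(1-c)y+Ce^{-\tau}$. Under (\ref{super}) the same argument improves a lower bound $h\ge(1-y)b$ with $y\le1-a$, because $q((1-y)b_j)\ge(1+cy)q(b_j)$. Taking $\lfloor\sqrt t\rfloor$ steps with $\tau=\sqrt t$ gives
\begin{equation}
|h_i(t)-b_i|\le Ce^{-c\sqrt t}\le C\mu(t),\qquad\mu(t)=(1+t)^{-2}.\label{conv}
\end{equation}

Next we show that errors in (\ref{avg}) accumulate only linearly in time. Suppose that continuous complex fields with $|H_i|\le k$ satisfy
\begin{equation}
\Big|H_i(t)-k\sum_jJ_{ij}Z[H_j](t)\Big|\le\varepsilon\qquad\text{for all $i$ and }0\le t\le2T .\label{close}
\end{equation}
By (\ref{diff}) and (\ref{conv}), the solution of (\ref{ric}) in the field $h_j$ obeys $|m-m_{b_j}|\le C\mu$ on the shifted line. The kernel of (\ref{der}) thus differs from its stationary form by at most $C(1+t-s)e^{-(t-s)}\mu(s)\le C\mu(t)e^{-(t-s)/2}$. With (\ref{G}), evaluated at $b_j$, this yields
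\begin{equation}
|Z'[h_j]p|(t)\le\int_0^t\big[G_+(s)+C\mu(t)e^{-s/2}\big]\,|p(t-s)|\,ds .\label{maj}
\end{equation}
Introduce the decreasing rate $\lambda(t)=1/T+A\mu(t)$ and the weight $w(t)=\exp\int_0^t\lambda$. Then $w(t-s)\le w(t)e^{-\lambda(t)s}$. As $G_+$ is bounded and has mass at least $q(k)$,
\[
\int_0^\infty G_+e^{-\lambda s}ds\le q(b_j)-c\min(\lambda,1),\qquad
\int_0^\infty C\mu(t)e^{-s/2-\lambda s}ds\le\frac{2C}{A}\min(\lambda,1),
\]
where $\lambda=\lambda(t)$. For a large constant $A$ the sum is at most $(1-c/T)q(b_j)$. Let $D(t)$ be the maximum of $|H_i(s)-h_i(s)|/v_iw(s)$ over all $i$ and $s\le t$. Subtracting (\ref{avg}) from (\ref{close}), and using (\ref{quad}), (\ref{neutral}) and (\ref{maj}), we obtain
\begin{equation}
D\le(1-c/T)D+Cw(2T)D^2+C\varepsilon .\label{boot}
\end{equation}
Here $w(2T)\le e^{2+A}$, $D(0)\le C\varepsilon$, and $D$ is continuous. If $T^2\varepsilon$ is small, it follows that
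\begin{equation}
|H_i(t)-h_i(t)|\le CT\varepsilon\qquad\text{for all $i$ and }0\le t\le2T.\label{stab}
\end{equation}

To verify (\ref{close}) for the true fields we need a sampling estimate that holds for all fields at once, because $H_i$ depends on the sample. The ordering of phases in (\ref{test}) provides one. Put
\[
\ell=\lfloor S^{1/(2d+1)}\rfloor,\qquad n=\lfloor\ell^{1/5}\rfloor,\qquad\gamma\le\frac1{30(2d+1)},
\]
so that $\ell\le L$ and $n\ge cT^6$. Divide the lattice into boxes with sides between $\ell$ and $2\ell$. Let $\hat J_{ij}$ be the mean of $J_{ij'}$ over the sites $j'$ in the box of $j$. For $i,i'$ in the same box,
\begin{equation}
\sum_j|J_{ij}-J_{i'j}|+\sum_j|J_{ij}-\hat J_{ij}|\le C/\ell .\label{reg}
\end{equation}
Indeed, the sites with $r_{ij}\le\ell^2$ contribute at most $C\ell^{2d}/S$, and every other term is at most $CJ_{ij}/\ell$.

Write $\omega_i=\omega(U_i)$ and $\theta_i(0)=\vartheta(V_i)$, where $\omega(\cdot)$ and $\vartheta(\cdot)$ are quantile functions and the points $(U_i,V_i)$ are independent and uniform in the unit square. Divide the square into $n^2$ equal square cells. Call a box good if the fraction of its points in each cell is within $n^{-3}$ of $n^{-2}$. By Chernoff's bound a box is bad with probability at most $2n^2\exp(-\ell^d/3n^4)\le2n^2e^{-n/3}$.

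In a good box, take the field $H$ of one of its sites as reference. By (\ref{reg}), all fields in the box are within $C/\ell\le1/n$ of $H$. Let $\Theta_{a,a'}$ solve (\ref{test}) in the field $H$, with frequency $\omega(a/n)$ and initial phase $\vartheta(a'/n)$. Consider the cell with lower corner $(a/n,a'/n)$, where $2\le a\le n-3$. Since $d\omega(U)/dU>1$, every true oscillator in this cell satisfies
\[
\Theta_{a-1,a'}(t)\le\theta_i(t)\le\Theta_{a+2,a'+1}(t),
\]
and so does every test oscillator with data in the cell. The sum of these interval lengths over the cells telescopes along rows and columns. It is at most $4n$ times the range of the $\Theta_{a,a'}$ involved, and this range is at most $2\pi+2(k+\sqrt{2\ln n})t$. The four omitted columns carry a fraction $O(1/n)$ of the oscillators. For $t\le2T$, the box average of $e^{\ii\theta_j}$ therefore differs from $Z[H]$ by at most
\begin{equation}
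CT\sqrt{\ln n}/n\le CT^{-4}.\label{samp}
\end{equation}
By (\ref{lip}), the box average of $e^{\ii\theta_j}-Z[H_j]$ obeys the same bound. If all boxes are good, replacing $J$ by $\hat J$ with the help of (\ref{reg}) proves (\ref{close}), with $\varepsilon$ given by (\ref{samp}). Then (\ref{stab}) gives $|H_i-h_i|\le CT^{-3}$.

Bad boxes have little effect. Replace the data in each of them by a good sample, and denote the new solution by primes. Let $\beta$ be the fraction of sites in bad boxes, and let $X(t)=N^{-1}\sum_i\sup_{s\le t}|\theta_i-\theta_i'|$, the sum running over the other sites. The row and column sums of $J$ are at most 1, so $X(t)\le2k\int_0^t(X+\beta)$ and $X(2T)\le\beta e^{4kT}$. The site average of $\sup_{t\le2T}|H_i-H_i'|$ is at most $k[X(2T)+2\beta]$. Its mean is at most $Cn^2e^{4kT-n/3}\le CT^{-3}$. By Markov's inequality,
\begin{equation}
|H_i(t)-h_i(t)|\le T^{-2},\qquad0\le t\le2T,\label{field}
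\end{equation}
at all sites except a mean fraction $C/T$. For fixed $\alpha<d$, $n$ grows as a power of $N$. In that case, with probability tending to one, there are no bad boxes and (\ref{field}) holds everywhere.

We can now count the entrained oscillators, discarding the sites where (\ref{field}) fails. During the measurement, $\dot\theta_i=\omega_i-b_i\sin\theta_i+O(T^{-2})$. A solution of $\dot\theta=\omega-b\sin\theta$ advances in a time $T$ by $\rho_b(\omega)T$, to within $2\pi$, where $\rho_b(\omega)={\rm sgn}(\omega)\sqrt{\max(\omega^2-b^2,0)}$. A small change $\Delta$ in $\omega$ changes $\rho_b$ by at most $C|\Delta|^{1/2}$. Hence
\begin{equation}
|\tilde\omega_i-\rho_{b_i}(\omega_i)|\le C/T .\label{freq}
\end{equation}
Apart from its atom at zero, $\rho_b(\omega)$ has density at most $g(0)$. Consider the ordered pairs $(i,j)$ with $|\omega_i|>b_i$ and $|\rho_{b_i}(\omega_i)-\rho_{b_j}(\omega_j)|\le C/T$. Their mean number is at most $N+CN^2/T$. If a cluster has $Y$ members with $|\omega_i|>b_i$, they provide $Y^2$ such pairs. Since $T\le N$, the largest cluster has $\langle Y\rangle/N\le CT^{-1/2}$.

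Conversely, almost all oscillators with $|\omega_i|<b_i$ belong to one cluster. Fix $\theta_i(0)$, and consider test oscillators started there in the deterministic field $h_i$, with $|\omega|<b_i-C/T$. By (\ref{conv}), after time $\sqrt T$ they cannot leave any of the open arcs on which $\cos\Theta>0$. They therefore occupy only $O(\sqrt T)$ such arcs and intervening gaps of the real line. At time $T/2$, each arc or gap corresponds to an interval of frequencies. Two oscillators with $\omega<\omega'$ that are in the same gap at that time have been there since time $\sqrt T$. The sine decreases in a gap, so their separation has grown at a rate at least $\omega'-\omega$. This forces $\omega'-\omega\le C/T$.

It follows that, outside a subset of $[-b_i,b_i]$ of length $CT^{-1/2}$, the two test oscillators with frequencies $\omega_i\pm T^{-2}$ lie in the same arc from time $T/2$ on. By (\ref{field}), $\theta_i$ lies between them, so $|\tilde\omega_i|<\pi/T$. All such oscillators form a cluster. We have shown that $R_T$ differs in mean by at most $CT^{-1/2}$ from the fraction of sites with $|\omega_i|<b_i$. That fraction has variance at most $1/N$, and so
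\begin{equation}
\Big\langle\Big|R_T-\frac1N\sum_i\erf(b_i/\sqrt2)\Big|\Big\rangle\le CT^{-1/2}.\label{gen}
\end{equation}
This proves (A) for $k\ne K_c$.

At $k=K_c$ on a periodic lattice, take $b=0$ and $v_i=1$, so that (\ref{neutral}) still holds. The common field $h$ stays below $f(t)=2K_c(1+t/t_0)^{-1/2}$ if the constant $t_0$ is large. Indeed, a first contact could only occur at $t\ge3t_0$, where monotonicity and (\ref{lip}) give
\[
h\le K_c\Psi(f)+C|\dot f|+Ce^{-t}\le f-cf^3+Cf^3/t_0<f .
\]
Thus $h$ is $O((1+t)^{-1/2})$, and so is $m$ on the shifted line. Only $hm$ and $m^2$ enter (\ref{der}), so (\ref{maj}) holds with $\mu=(1+t)^{-1}$. Now $w(2T)\le CT^A$, with $A$ an absolute constant. Equation (\ref{boot}) gives $|H_i-h_i|\le CT^{A+1}\varepsilon$ when $T^{A+2}\varepsilon$ is small. A smaller $\gamma$ makes the left side of (\ref{samp}) at most $CT^{-A-4}$, and (\ref{field}) follows as before. Then $\tilde\omega_i=\omega_i+O(T^{-1/2})$, so the natural frequencies in a cluster lie in an interval of length $CT^{-1/2}$. The mean uniform error of their empirical distribution function is $O(N^{-1/2})$. Hence $\langle R_T\rangle\le CT^{-1/2}$, which completes (A).

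The scaling fails in the extensive regime because a fast oscillator pulls each neighbor with a finite share of the total coupling. To prove (B), choose at least $N/3$ disjoint nearest-neighbor pairs $(i,j)$. The measured frequencies in a cluster differ by less than 1. For $R_\infty$ this is true at all sufficiently large finite $T$. They are therefore all at most 1 or all at least $-1$, and by symmetry we treat the first case. For a small $\epsilon>0$, consider a pair with
\begin{equation}
\omega_i\ge(1-\epsilon)k+1,\qquad\omega_j\ge1 .\label{pair}
\end{equation}
Let $z_l=|e^{\ii\theta_l}+\ii e^{\ii\theta_i}|$, so that $z_l^2=2-2\sin(\theta_i-\theta_l)$, and let $[\,\cdot\,]$ denote the time average over the measurement. If $\tilde\omega_i\le1$, equation (\ref{model}) gives $\sum_lJ_{il}[z_l^2]\le2\epsilon$. Hence
\[
\sum_lJ_{il}[z_l]\le\sqrt{2\epsilon},\qquad[z_j]\le S\sqrt{2\epsilon},\qquad J_{ij}[\sin(\theta_i-\theta_j)]\ge1/S-\epsilon .
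\]
For $l\ne i,j$ we have $J_{jl}\le2^\alpha J_{il}$ and $|\sin(\theta_l-\theta_j)|\le z_l+z_j$. Consequently
\[
\tilde\omega_j\ge1+k\Big(\frac1S-\epsilon-(2^\alpha+S)\sqrt{2\epsilon}\Big)>1,
\]
if $\epsilon$ is small in terms of $S_0$ and $\alpha_{\max}$ alone. No pair satisfying (\ref{pair}) can thus lie entirely in the cluster. By the law of large numbers, such pairs have density $\exp[-(1-\epsilon)^2k^2/2+O(k)]$, and so do their mirror images. On the other hand $1-\Rmf(k)\le e^{-b_k^2/2}$, and $b_k/k\to1$ as $k\to\infty$. This proves (\ref{B}).

For open boundaries and $0<\alpha<d$, identify lattice vectors with step functions on $[0,1]^d$. We have $S\sim I_\alpha N^{1-\alpha/d}$. Fix $1<\nu<d/\alpha$. The step kernel $NJ_{ij}$ converges to the kernel of $W$ in $L^\nu(dy)$, uniformly in $x$, as one sees by removing a small ball around the singularity. Hence $J\to W$ in operator norm on $L^\infty$ and, by symmetry, on $L^2$. In particular its largest eigenvalue $\Lambda_N$ tends to $\Lambda$. Let $v$ be its positive eigenvector, with maximum 1. H\"older's inequality gives $\Lambda_N\le C(N^{-1}\sum_jv_j)^{1-1/\nu}$. Together with $J_{ij}\ge c/N$ for $i\ne j$, this shows that $v_i\ge c$.

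If $k\Lambda<K_c$, condition (\ref{sub}) now holds for large $N$. If $k\Lambda>K_c$, then $kJ\Psi(yv)\ge kq(y)\Lambda_N\,yv\ge yv$ for a small constant $y$. Iterating the increasing map $kJ\Psi$ from $yv$ gives a fixed point as required in (\ref{super}). The operator $W$ is compact from bounded to continuous functions, so every subsequence of these fixed points has a further subsequence converging uniformly to a positive solution of (\ref{C}). This solution is unique, by the usual argument for sublinear maps. If two solutions had $a=\min(b/b')<1$, then $b\ge kW\Psi(ab')>ab'$ everywhere, a contradiction. The limit in (C) follows from (\ref{gen}).

To see that this curve does not collapse, let $u=W1$. This continuous positive function equals 1 at the center and $2^{-\alpha}$ at a corner, so
\[
\Lambda\ge\int u>\min u .
\]
For large $k$ the iteration above can be started from the constant $\frac12k\min u$, on the lattice as well as in the continuum. Hence $b\ge\frac12k\min u$, and $b/k\to u$ uniformly as $k\to\infty$. It follows that $k^{-2}\ln(1-R_\alpha)\to-(\min u)^2/2$. If $R_\alpha(k)=\Rmf(ak)$ for all $k$, this limit requires $a=\min u$, whereas the threshold requires $a=\Lambda$. This completes (C).

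For infinite observation time we use a trapping region, in the spirit of Refs.~\cite{desmet,bronski}. In this argument the constants do not depend on $k$. For either boundary and large $k$ we have $b_i\ge ck$, and $J_{ij}\ge c/N$ for $i\ne j$. Define the core $\mathcal C$ by $|\omega_i|\le b_i/4$. On the core put $\phi_i=\arcsin(\omega_i/b_i)$, so that $|\phi_i|<0.26$ and $e^{\ii\phi_i}=m_{b_i}(\omega_i)$. A site misses the core with probability at most $\delta=e^{-ck^2}$. We have $\sum_jJ_{ij}^2\le1/S$, and $S$ grows as a power of $N$. Apply Hoeffding's inequality to the core indicators and to the variables $m_{b_j}(\omega_j)$, whose means are $\Psi(b_j)$. With probability tending to one, $|\mathcal C|>N/2$ and, for all $i$,
\begin{equation}
\sum_{j\notin\mathcal C}J_{ij}=O(\delta),\qquad k\sum_{j\in\mathcal C}J_{ij}e^{\ii\phi_j}=b_i+O(k\delta).\label{core}
\end{equation}

Let $y_i=\theta_i-\phi_i$ on the core, and $\Delta=\max y_i-\min y_i$. Initially $\Delta<0.52$. As long as $\Delta\le0.6$, the mean value theorem and (\ref{core}) give
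\[
\dot y_i=k\sum_{j\in\mathcal C}J_{ij}\,a_{ij}(t)\,(y_j-y_i)+O(k\delta),\qquad 0.4\le a_{ij}\le1 .
\]
Evaluating this at the maximum and at the minimum yields $\dot\Delta\le-ck\Delta+Ck\delta$ almost everywhere. For large $k$, therefore, $\Delta$ never reaches $0.6$ and is eventually $O(\delta)$. Let $\psi$ be one of the $y_i$. At all late times $\dot\psi=O(k\delta)$ and $H_ie^{-\ii\psi}=b_i+O(k\delta)$. Every oscillator, in the core or not, then obeys
\[
\frac{d}{dt}(\theta_i-\psi)=\omega_i-b_i\sin(\theta_i-\psi)+O(k\delta).
\]
If $|\omega_i|<b_i-Ck\delta$, the difference $\theta_i-\psi$ remains bounded. If $|\omega_i|>b_i+Ck\delta$, it grows linearly in magnitude. So $1-R_\infty$ lies between the fractions of sites with $|\omega_i|>b_i\pm Ck\delta$. Shifting $b_i\le k$ by $Ck\delta$ changes the Gaussian tail by a factor $1+O(k^2\delta)$, and the law of large numbers gives (\ref{D}).

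Two consequences matter when these results are compared with simulations. First, the variable that collapses the periodic curves is $k=KS$, which differs from $K^*$ by a geometrical factor. For $\alpha<d$ we have $k/K^*\to(1-\alpha/d)I_\alpha$. On the square lattice this is 1 at $\alpha=0$ and $2\ln(1+\sqrt2)\approx1.76$ at $\alpha=1$.

Second, cluster labeling methods such as the one used in Ref.~\cite{bm} usually join only nearest neighbors whose frequencies differ by less than $2\pi/T$. For periodic lattices with $d\ge2$ and $\alpha<d$, this connected version also has an exact limit. We use the fact that, in site percolation of density $p\ne p_c$, the fraction of sites in the largest cluster tends to the percolation probability $P_\infty(p)$, which is continuous at $p$ \cite{grimmett,penrose}. Take $p=\Rmf(k)\ne p_c$. The sufficient condition found above for $|\tilde\omega_i|<\pi/T$ depends only on $\omega_i$ and $\theta_i(0)$, so it selects sites independently with density $p-O(T^{-1/2})$. In the other direction, by (\ref{freq}) or its version at $K_c$, a given bond joins a site with $|\omega_i|>b_k$ to its neighbor with probability tending to zero. Within any fixed distance of a typical site, the cluster is thus contained in a percolation cluster of density $p$. These two bounds show that the connected order parameter tends to $P_\infty(\Rmf(k))$. With the numerical value $p_c\approx0.593$ for the square lattice, its onset is at $k\approx1.73$, above $K_c\approx1.60$.

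To conclude, the collapse proposed in Ref.~\cite{bm} holds on periodic lattices along the whole synchronization curve, in every dimension, once the coupling is normalized by the lattice sum. It holds precisely when $N^*$ diverges, including at $\alpha=d$, and open boundaries replace it by (\ref{C}). The exact limits have been proved for $\sigma_0>0$ and for observation times up to a power of $N^*$, whose exponent we have not optimized. For infinite time we have the strong-coupling estimates (\ref{B}) and (\ref{D}). The exact value of $R_\infty$ remains open, as does the existence of macroscopic entrainment for $d<\alpha<3d/2$, which spin-wave theory predicts \cite{cc}.

\end{document}
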